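\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\C{\mathcal C}
\def\ep{\varepsilon}
\def\en{\mathbb N}
\def\er{\mathbb R}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title{Optimal distortion of embeddings of $\C(K)$ spaces and height of $K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K,L$ be compact spaces and $E$ be a Banach space without a copy of $c_0$. We find the best lower bound, in terms of $ht(K)$ and $ht(L)$, for the distortion of an embedding of $\C(K)$ into $\C(L,E)$. For all infinite countable compact spaces $K,L$ we compute the least distortion of an embedding of $\C(K)$ into $\C(L)$. When their heights differ, we also determine the integer part of the Banach-Mazur distance, and in many cases its exact value.
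\end{abstract}

\maketitle

\section{Introduction}

Let us begin with the notation. Compact spaces are Hausdorff, Banach spaces are real, and $\en=\{1,2,\ldots\}$. By $\C(K,E)$ we mean the space of continuous maps from a compact space $K$ to a Banach space $E$ with the supremum norm. We abbreviate $\C(K,\er)$ to $\C(K)$ and, for an ordinal $\alpha$, $\C([1,\alpha])$ to $\C(\alpha)$.

The \emph{distortion} of an isomorphic embedding $T:E_1\to E_2$ is $\norm{T}\norm{T^{-1}}$. Its infimum over all embeddings is denoted by $d_{emb}(E_1,E_2)$. Its infimum over the surjective ones is the \emph{Banach-Mazur distance} $d_{BM}(E_1,E_2)$.

Further, $K^{(\alpha)}$ is the Cantor-Bendixson derivative of order $\alpha$. The \emph{height} $ht(K)$ is the least $\alpha$ with $K^{(\alpha)}=\emptyset$, or $\infty$ if there is none. By the Mazurkiewicz-Sierpi\'nski theorem \cite{MS}, a countable compact space $K$ with $\abs{K^{(\eta)}}=q\in\en$ is homeomorphic to $[1,\omega^\eta q]$.

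We now describe what is known. Bessaga and Pe\l czy\'nski \cite{BP} classified the spaces $\C(\alpha)$, $\alpha<\omega_1$, up to isomorphism and asked for the distances between them. Gordon \cite{G} showed that a distance below $3$ forces the derivatives of the two compact spaces to have equal cardinalities. Candido and Galego \cite{CG} proved that $d_{BM}(\C(K),\C(L))\geq 2n-1$ if $K^{(n)}\neq\emptyset=L^{(2)}$, and improved this to $2n+1$ if $\abs{K^{(n)}}>\abs{L^{(1)}}$. Spaces of finite height were treated in \cite{R}. For arbitrary heights, Rondo\v s and Somaglia \cite{RS} proved that if $E$ contains no copy of $c_0$, $n>k$ and
\begin{equation}\label{rs}
\omega^\alpha k<ht(L)\leq\omega^\alpha(k+1),\qquad ht(K)>\omega^\alpha n,
\end{equation}
then $d_{emb}(\C(K),\C(L,E))\geq\max\{3,\frac{2n-k}{k}\}$.

Few exact values are available. The formula
\begin{equation}\label{known}
d_{BM}(\C(\omega^{\xi}),\C(\omega^{\xi m}))=m+\sqrt{(m-1)(m+3)}
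\end{equation}
was obtained for $\xi=1$ by Candido and Galego \cite{CG} (the upper bound) and Malec and Piasecki \cite{MP} (the lower bound). A shorter proof of the lower bound is due to Korpalski and Plebanek \cite{KP}. C\'uth, Havelka, Rondo\v s and Sar\i{} \cite{CHRS} extended \eqref{known} to all countable $\xi$ of the form $\omega^\alpha$.

Our first result is the optimal form of the theorem of Rondo\v s and Somaglia.

\begin{thm}\label{A}
Let $K,L$ be compact spaces, $E$ be a Banach space without a copy of $c_0$, $\xi\geq1$ be an ordinal and $n\in\en$. If
\[ht(L)\leq\xi+1\quad\text{and}\quad ht(K)>\xi n+1,\]
then every isomorphic embedding $T:\C(K)\to\C(L,E)$ satisfies
\[\norm{T}\norm{T^{-1}}\geq 2n+1.\]
Conversely, whenever $\xi n<\eta\leq\xi(n+1)$, there are compact spaces $K,L$ with $ht(K)=\eta+1$, $ht(L)=\xi+1$ and $d_{emb}(\C(K),\C(L))=2n+1$.
\end{thm}

Since $\C(K)$ embeds isometrically into $\C(K,E_1)$ for $E_1\neq\{0\}$, we get the following.

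\begin{cor}
If $K,L,E,\xi,n$ satisfy the hypotheses of Theorem \ref{A} and $E_1$ is a nonzero Banach space, then $d_{BM}(\C(K,E_1),\C(L,E))\geq2n+1$.
\end{cor}

Under \eqref{rs}, Theorem \ref{A} gives the bound $2\lceil n/k\rceil-1$. It also detects differences of heights that \eqref{rs} does not. For instance, for embeddings of $\C(\omega^{\omega2+1})$ into $\C(\omega^\omega)$ it gives $5$ in place of $3$.

For countable spaces we can compute $d_{emb}$ for each individual pair. In the next two theorems $\xi,\eta$ are nonzero countable ordinals, $p,q,m\in\en$, and
\begin{equation}\label{setting}
\begin{gathered}
K=[1,\omega^\eta q],\qquad L=[1,\omega^\xi p],\qquad \xi(m-1)<\eta\leq\xi m,\\
\xi=\omega^\alpha k+\beta\quad\text{with }k\in\en\text{ and }\beta<\omega^\alpha.
\end{gathered}
\end{equation}
If no such $m$ exists, then $\C(K)$ does not embed into $\C(L)$, by Theorem \ref{A}.

\begin{thm}\label{B}
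In the setting \eqref{setting},
\[
d_{emb}(\C(K),\C(L))=\begin{cases}
m+\sqrt{(m-1)(m+3)}&\text{if }\eta=\xi m,\ q=p,\ \beta=0,\\
2m+1&\text{if }\eta=\xi m,\ q>p,\\
2m-1&\text{in all other cases.}
\end{cases}
\]
\end{thm}

\begin{thm}\label{C}
In the setting \eqref{setting}, let $m\geq2$, $d=d_{BM}(\C(K),\C(L))$ and $N=k(m-1)+\lfloor k/2\rfloor$.
\begin{itemize}
\item[(a)] If $\eta=\xi m$, $q=p$ and $\beta=0$, then $d=m+\sqrt{(m-1)(m+3)}$.
\item[(b)] If $\eta=\xi m$ and $q>p$, then $2m+1\leq d<2m+2$.
\item[(c)] In all other cases $2m-1\leq d\leq m+\sqrt{m^2-1}$. Moreover,
\[d=m+\sqrt{m^2-1}\]
if $\eta\geq\omega^\alpha(N+1)$ (in particular, if $\eta=\xi m$), and also if $\beta=0$ and $\eta>\omega^\alpha N$.
\item[(d)] If $\beta=0$, $q<p$ and $\eta\leq\omega^\alpha N$, then $d<m+\sqrt{m^2-1}$.
\end{itemize}
\end{thm}

Thus, for $m\geq 2$, the formula \eqref{known} holds if and only if $\xi$ has the form $\omega^\alpha k$. For every other $\xi$ the distance is $m+\sqrt{m^2-1}$. For $\xi=\omega^\alpha$ the theorem gives the distance from $\C(\omega^\xi)$ to every space $\C(\omega^\eta)$ isomorphic to it. Sample values are
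\begin{gather*}
d_{BM}(\C(\omega^2),\C(\omega^4))=2+\sqrt5,\\
d_{BM}(\C(\omega^3),\C(\omega^5))=d_{BM}(\C(\omega^\omega),\C(\omega^{\omega+1}))=d_{BM}(\C(\omega2),\C(\omega^2))=2+\sqrt3.
\end{gather*}
In the arXiv version of \cite{KP}, Corollary 4.3 asserts, with a sketch of proof, that the bound $m+\sqrt{(m-1)(m+3)}$ holds whenever $K^{(m)}\neq\emptyset=L^{(2)}$. The last value above shows that this can fail when $L$ has more than one accumulation point.

We do not solve the problem of Bessaga and Pe\l czy\'nski in full. In (b) and in the remaining part of (c) we obtain only the integer part of $d$, and (d) disproves the natural conjecture that the upper bound in (c) is always attained. Theorem \ref{C} also leaves aside spaces of equal height, where even $d_{BM}(\C(\omega),\C(\omega3))$ seems to be unknown, see \cite{KP}.

\section{The proofs}

We freely use the following standard facts, cf. \cite[Lemma 2.3]{RS}. Derivatives commute with finite unions of closed sets, $(F^{(\rho)})^{(\lambda)}=F^{(\rho+\lambda)}$, and $U^{(\rho)}=U\cap K^{(\rho)}$ for open $U\subseteq K$. A compact set $F$ has $ht(F)\leq\xi+1$ if and only if $F^{(\xi)}$ is finite.

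For $g\in\C(K)$, let $I(g)$ be the interior of $\{x:g(x)=1\}$. We call $g\in\C(K,[0,1])$ a \emph{$\rho$-bump in $U$} if $g=0$ outside $U$ and $I(g)$ meets $K^{(\rho)}$. A \emph{bump} is a $0$-bump. Up to Lemma \ref{nested}, $E$ is a Banach space without a copy of $c_0$, $T:\C(K)\to\C(L,E)$ is a bounded operator, and $\ep>0$.

The first lemma is \cite[Lemma 2.1]{RS} in this language.

\begin{lemma}\label{fin}
If $Z\subseteq L$ is finite and an open set $U$ meets $K^{(\rho+1)}$, then there is a $\rho$-bump $g$ in $U$ with $\norm{Tg(y)}<\ep$ for all $y\in Z$.
\end{lemma}

\begin{proof}
As $U\cap K^{(\rho)}$ is infinite, there is a sequence $(g_j)$ of disjointly supported $\rho$-bumps in $U$. For each $y$, the series $\sum_jTg_j(y)$ is weakly unconditionally Cauchy. Since $E$ contains no copy of $c_0$, it converges by \cite{BP58}. So $g=g_j$ works for large $j$.
\end{proof}

The next observation is the source of the optimal constant. Rather than one function whose image is small on a given set, we look for a finite chain, and let the member of the chain depend on the point.

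\begin{lemma}\label{chain}
Let $\lambda\geq1$, let $F\subseteq L$ be compact with $F^{(\lambda)}=\emptyset$, and let $Z\subseteq L$ be finite. If an open set $U$ meets $K^{(\rho+\lambda)}$, then there are $l\in\en$ and $\rho$-bumps $h_1\geq\dots\geq h_l$ in $U$ such that
\[\max_j\norm{Th_j(y)}<\ep\ \text{ for }y\in Z,\qquad\min_j\norm{Th_j(y)}<\ep\ \text{ for }y\in F.\]
\end{lemma}

\begin{proof}
We use induction on $\lambda$. By compactness, $F^{(\zeta)}$ is finite for some $\zeta<\lambda$. Lemma \ref{fin} gives a $(\rho+\zeta)$-bump $h_1$ in $U$ with $\norm{Th_1(y)}<\ep$ on $Z\cup F^{(\zeta)}$. The compact set $F_1=\{y\in F:\norm{Th_1(y)}\geq\ep\}$ misses $F^{(\zeta)}$, so $F_1^{(\zeta)}=\emptyset$. If $F_1=\emptyset$, we are done. Otherwise $\zeta\geq1$, and the inductive hypothesis for $\zeta$, $F_1$, $Z$ and $I(h_1)$ provides $h_2,\ldots,h_l$.
\end{proof}

We combine this with the device of subtracting twice the negligible functions, which originates in \cite{G}, see also \cite[Lemma 2.2]{RS}.

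\begin{prop}\label{main}
Let $\xi\geq1$, $n\in\en$, and let $F\subseteq L$ be compact with $F^{(\xi)}$ finite. Suppose that $f_0\in\C(K)$ has norm one, $I(f_0)$ meets $K^{(\rho+\xi n)}$, and $\norm{Tf_0(y)}<\ep$ on $F^{(\xi)}$. Then there are $\rho$-bumps $g_1\geq\dots\geq g_n$ in $I(f_0)$ such that $f=f_0+2\sum_{i=1}^ng_i$ satisfies
\[\norm{Tf(y)}\leq\norm{T}+2n\ep,\qquad y\in F.\]
\end{prop}

\begin{proof}
Put $g_0=f_0$. Let $1\leq i\leq n$, and assume that $I(g_{i-1})$ meets $K^{(\rho+\xi(n-i+1))}$ and that $\norm{Tg_{i-1}(y)}<\ep$ on $F^{(\xi)}$. Then the compact set
\[F_i=\{y\in F:\norm{Tg_{i-1}(y)}\geq\ep\}\]
has $F_i^{(\xi)}=\emptyset$. Apply Lemma \ref{chain} to $F_i$ with $\lambda=\xi$, $Z=F^{(\xi)}$ and $U=I(g_{i-1})$. We obtain a chain of $(\rho+\xi(n-i))$-bumps, and we let $g_i$ be its smallest member. It satisfies the assumptions of the next step.

Fix $y\in F$. For each $i$ we can pick $G_i$, equal either to $g_{i-1}$ or to a member of the $i$-th chain, with $\norm{TG_i(y)}<\ep$. Let $\varphi=f-2\sum_{i=1}^nG_i$. Outside $I(f_0)$ we have $\varphi=\pm f_0$. On $I(f_0)$,
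\[1\geq G_1\geq g_1\geq G_2\geq g_2\geq\dots\geq G_n\geq g_n\geq0,\]
so there $\varphi=1-2\sum_i(G_i-g_i)\in[-1,1]$. Hence $\norm{\varphi}\leq1$, and $\norm{Tf(y)}\leq\norm{T\varphi(y)}+2n\ep\leq\norm{T}+2n\ep$.
\end{proof}

For the finer bounds we need a refinement of the Claim in the proof of \cite[Proposition 2.4]{RS}. What is new in it is the set $L_0$ and the last sentence.

\begin{lemma}\label{nested}
Let $\theta=\omega^\alpha$, $k,n\in\en$, $ht(L)\leq\theta(k+1)$, and let $L_0\subseteq L$ be compact with $ht(L_0)\leq\theta k$. If an open set $U$ meets $K^{(\theta n)}$, then there are bumps $g_1\geq\dots\geq g_n$ in $U$ such that the set $\{j:\norm{Tg_j(y)}\geq\ep\}$ has at most $k$ elements for $y\in L$, and at most $k-1$ elements for $y\in L_0$. If $L_0=\emptyset$ and $L^{(\theta k)}$ is finite, it is enough that $U$ meets $K^{(\theta(n-1)+1)}$.
\end{lemma}

\begin{proof}
We first recover \cite[Proposition 2.4(a)]{RS} in the following form.
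\begin{itemize}
\item[$(*)$] If $F\subseteq L$ is compact, $ht(F)\leq\theta$, and an open set $W$ meets $K^{(\rho+\theta)}$, then there is a $\rho$-bump $g$ in $W$ with $\norm{Tg(y)}<\ep$ on $F$.
\end{itemize}
For finite $F$ this is Lemma \ref{fin}. Otherwise $ht(F)=\xi+1$ with $1\leq\xi<\theta$, and so $\xi l+1\leq\theta$ for every $l\in\en$. By Lemma \ref{fin} there is a $(\rho+\xi l)$-bump $f_0$ in $W$ with $\norm{Tf_0(y)}<\ep/2$ on $F^{(\xi)}$. Let $f$ be given by Proposition \ref{main} for $l$ and $\ep/2$. Then $g=f/(2l+1)$ works if $l$ is large.

Now we choose successively $\theta(n-j)$-bumps $g_j$ in $I(g_{j-1})$, or in $U$ if $j=1$. We ensure that the compact sets
\[F_{j,i}=\big\{y\in L:\abs{\{l\leq j:\norm{Tg_l(y)}\geq\ep\}}+\chi_{L_0}(y)\geq i\big\}\]
satisfy
\begin{equation}\label{inv}
F_{j,i}^{(\theta(k+1-i))}=\emptyset,\qquad 0\leq i\leq k+1.
\end{equation}
For $j=0$ this is our assumption. If \eqref{inv} holds for some $j<n$, then the compact set $F=\bigcup_{i=0}^kF_{j,i}^{(\theta(k-i))}$ has height at most $\theta$. By $(*)$ we can choose $g_{j+1}$ so that $B=\{y:\norm{Tg_{j+1}(y)}\geq\ep\}$ misses $F$. For $i\geq1$ we have
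\[F_{j+1,i}=F_{j,i}\cup(F_{j,i-1}\cap B),\qquad(F_{j,i-1}\cap B)^{(\theta(k+1-i))}\subseteq F\cap B=\emptyset.\]
So \eqref{inv} holds for $j+1$. In the end $F_{n,k+1}=\emptyset$, as required. Under the assumptions of the last sentence, the first set $F$ is the finite set $L^{(\theta k)}$, and $g_1$ can be taken from Lemma \ref{fin}.
\end{proof}

From now on $E=\er$. Given bumps $g_1\geq\dots\geq g_n$ in $U$ and a point $y\in L$, we define $a=a(y)\in\er^n$ by $a_j=Tg_j(y)$ if $\abs{Tg_j(y)}\geq\ep$, and $a_j=0$ otherwise. We put $a_{n+1}=0$ and
\[V(a)=\sum_{j=1}^n\abs{a_j-a_{j+1}}.\]
The symbol $\lesssim$ denotes an inequality valid up to an additive error $C\ep$, where $C$ depends on neither $y$ nor $\ep$.

\begin{lemma}\label{var}
If $\varphi\in\C(K)$, $\norm{\varphi}\leq1$, $t\in[-1,1]$ and $\abs{\varphi-t}\leq\ep$ on $U$, then
\[\abs{T\varphi(y)-ta_1}+V(a)\lesssim\norm{T}.\]
In particular, $V(a)\lesssim\norm{T}$.
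\end{lemma}

\begin{proof}
Put $g_{n+1}=0$. For every choice of signs, the function
\[\pm\varphi(1-g_1)+\sum_{j=1}^n\pm(g_j-g_{j+1})\]
has norm at most one. Moreover, $\norm{\varphi g_1-tg_1}\leq\ep$. Applying $T$ and evaluating at $y$ gives the inequality with $C=\norm{T}+2n+1$. For the last statement take $\varphi=0$ and $t=0$.
\end{proof}

A \emph{run} of $a$ is a maximal interval $J$ of indices on which $a_j\neq0$. It is \emph{initial} if $1\in J$, and \emph{later} otherwise. We write $\norm{a}_J=\max_{j\in J}\abs{a_j}$, and we set $w(J)=1$ if $1\in J$ and $w(J)=2$ otherwise. Each run is followed by a zero, and each later run is also preceded by one. Therefore
\begin{equation}\label{runs}
V(a)\geq\sum_{J}w(J)\norm{a}_J\geq\abs{a_1}+2\sum_{J\text{ later}}\norm{a}_J,
\end{equation}
where the sums are over runs. If $d_j\geq0$ are independent of $\ep$ and $d(J)=\sum_{j\in J}d_j$, then
\begin{equation}\label{test}
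\Big|T\Big(\sum_jd_jg_j\Big)(y)\Big|\lesssim\sum_Jd(J)\norm{a}_J.
\end{equation}

In the next proof, the division into two cases follows the argument of \cite{KP} for $L=[0,\omega]$.

\begin{prop}\label{equal}
Let $\theta=\omega^\alpha$, $k,m,p\in\en$ and $m\geq2$. If $\abs{L^{(\theta k)}}=p\leq\abs{K^{(\theta km)}}$, then $d_{emb}(\C(K),\C(L))\geq m+\sqrt{(m-1)(m+3)}$.
\end{prop}

\begin{proof}
Let $T:\C(K)\to\C(L)$ satisfy $\norm{Tf}\geq\norm{f}$ for all $f$, and let $D>\norm{T}$. It is enough to prove
\begin{equation}\label{cg}
\frac{2}{D+1}+\frac{2(m-1)}{D-1}\leq1,
\end{equation}
since for $D>1$ this is equivalent to $D\geq m+\sqrt{(m-1)(m+3)}$.

Write $L^{(\theta k)}=\{z_1,\ldots,z_p\}$ and choose disjointly supported $\theta km$-bumps $e_1,\ldots,e_p$. Let
\[s=\min_i\sum_l\abs{Te_l(z_i)}.\]
Then $s<D$, and we may assume that the minimum is attained at $i=1$. For each $i$ there is a function $\varphi_i=\sum_l\pm e_l$ with $T\varphi_i(z_i)\geq s$. By linear algebra there is $f_0=\sum_lt_le_l$ such that $Tf_0(z_i)=0$ for $i\geq2$ and $\max_l\abs{t_l}=t_{l_0}=1$ for some $l_0$. Note that $\abs{Tf_0(z_1)}\leq s$. On $U=I(e_{l_0})$ we have $f_0=1$, and each $\varphi_i$ is constant.

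Given $\ep>0$, the open set
\[O=\{y\in L:\abs{Tf_0(y)}<s+\ep,\ \max_iT\varphi_i(y)>s-\ep\}\]
contains $L^{(\theta k)}$. So Lemma \ref{nested} applies with $L_0=L\setminus O$ and $n=km$. Let $g_1,\ldots,g_n$ be the resulting bumps, and fix $y\in L$. By Lemma \ref{var},
\begin{equation}\label{f0}
\abs{Tf_0(y)-a_1}+V(a)\lesssim D.
\end{equation}
Either all runs of $a$ have fewer than $k$ elements, or there is just one run, it has $k$ elements, and $y\in O$. So one of the following holds.
\begin{itemize}
\item[(i)] All runs have fewer than $k$ elements.
\item[(ii)] The only run is $\{1,\ldots,k\}$. Then $\abs{Tf_0(y)}\lesssim s$, and by \eqref{f0} we get $2\norm{a}_\infty\leq\abs{a_1}+V(a)\lesssim D+s$.
\item[(iii)] The only run is a later run with $k$ elements. Then Lemma \ref{var} for a suitable $\varphi_i$ gives $2\norm{a}_\infty\leq V(a)\lesssim D-s$.
\end{itemize}

\emph{Case $s\leq1$.} Put $b=2\frac{D-1}{D+1}\in(0,2)$ and $f=f_0+bg_k+2\sum_{i=2}^mg_{ik}$. In (ii) we have $\abs{Tf(y)}\lesssim s+b\frac{D+s}{2}\leq D$. In (i) and (iii), an initial run contains no multiple of $k$, and a later run contains at most one. Hence, by \eqref{runs} and \eqref{f0},
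\[\abs{Tf(y)}\lesssim\abs{Tf_0(y)}+2\sum_{J\text{ later}}\norm{a}_J\leq\abs{Tf_0(y)-a_1}+V(a)\lesssim D.\]
Since $f=2m-1+b$ on $I(g_n)$, letting $\ep\to0$ gives $2m-1+b\leq D$. This is equivalent to \eqref{cg}.

\emph{Case $s>1$.} Put
\[u_i=\min\Big\{2,\ \frac{D-s}{D+s}+\frac{2s(i-1)}{D-s}\Big\},\qquad i=1,\ldots,m,\]
and
\[f=\sum_jd_jg_j=g_1+\sum_{i=1}^mu_ig_{ik}+\sum_{i=1}^{m-1}(2-u_i)g_{ik+1}.\]
An interval $J$ with at most $k$ elements satisfies $d(J)\leq w(J)$, unless it has the form $\{ik+1,\ldots,(i+1)k\}$. For such an interval,
\[d(J)=1+u_1=\frac{2D}{D+s}\ \text{ if }i=0,\qquad d(J)=2-u_i+u_{i+1}\leq\frac{2D}{D-s}\ \text{ if }i\geq1.\]
By \eqref{runs} and \eqref{test}, $\abs{Tf(y)}\lesssim D$ in each of (i)--(iii). Evaluating $f$ on $I(g_n)$ and letting $\ep\to0$, we get $2m-1+u_m\leq D$. If $u_m=2$, then $D\geq2m+1$ and \eqref{cg} holds. Otherwise we use that $\frac{D-s}{D+s}+\frac{2s(m-1)}{D-s}$ increases with $s\in[0,D)$, and obtain
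\[D\geq2m-1+\frac{D-1}{D+1}+\frac{2(m-1)}{D-1}=\frac{2D}{D+1}+\frac{2(m-1)D}{D-1}.\]
This is again \eqref{cg}.
\end{proof}

Surjectivity enters only through the preimage of the constant function, which is also used in \cite{KP}.

\begin{prop}\label{onto}
Let $\theta=\omega^\alpha$, $\beta<\theta$, $k,m\in\en$, $m\geq2$, $N=k(m-1)+\lfloor k/2\rfloor$ and $ht(L)\leq\theta k+\beta+1$. Suppose that $ht(K)>\theta(N+1)$, or that $\beta=0$ and $ht(K)>\theta N+1$. Then $d_{BM}(\C(K),\C(L))\geq m+\sqrt{m^2-1}$.
\end{prop}

\begin{proof}
Let $T:\C(K)\to\C(L)$ be onto with $\norm{Tf}\geq\norm{f}$ for all $f$, and put $D=\norm{T}$. Since $K^{(\theta k+\beta+1)}\neq\emptyset$, Lemma \ref{fin} and Proposition \ref{main} (with $n=1$, $\rho=0$ and $F=L$) give $D\geq3$.

Let $\varphi=T^{-1}1$, so that $\norm{\varphi}\leq1$. Put $n=N+1$ and $r=\lfloor k/2\rfloor+1$. Then $n=k(m-1)+r$ and $k/2<r\leq k$. Choose $x_0$ in $K^{(\theta n)}$, or in $K^{(\theta(n-1)+1)}$ under the second assumption. Given $\ep>0$, let $U$ be an open neighbourhood of $x_0$ on which $\abs{\varphi-\varphi(x_0)}\leq\ep$. Take $g_1,\ldots,g_n$ from Lemma \ref{nested} with $L_0=\emptyset$.

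Fix $y\in L$. Lemma \ref{var} gives $1-\abs{a_1}+V(a)\lesssim D$, so by \eqref{runs},
\begin{equation}\label{later}
2\sum_{J\text{ later}}\norm{a}_J\lesssim D-1.
\end{equation}
Consider
\[f=\sum_jd_jg_j=\frac{D-1}{D}\,g_r+\sum_{i=1}^{m-1}(g_{ik+1}+g_{ik+r}).\]
Every run $J$ has at most $k$ elements, and so $d(J)\leq2$.

If no initial run contains $r$, then only later runs contribute to \eqref{test}, and \eqref{later} yields $\abs{Tf(y)}\lesssim D-1$.

Suppose that the initial run $J_0$ exists and contains $r$. Then $d(J_0)=\frac{D-1}{D}$, and each later run $J$ has at most $k-r$ elements. Consecutive terms of the sequence $r,k+1,k+r,2k+1,\ldots$ differ by $k-r+1$ or by $r-1$, and both numbers are at least $k-r$. Hence $d(J)\leq1\leq2\frac{D-1}{D}$. By \eqref{runs} and \eqref{test},
\[\abs{Tf(y)}\lesssim\frac{D-1}{D}V(a)\lesssim D-1.\]

Evaluating $f$ on $I(g_n)$ and letting $\ep\to0$, we obtain $\frac{D-1}{D}+2(m-1)\leq D-1$. That is, $D+\frac1D\geq2m$, and so $D\geq m+\sqrt{m^2-1}$.
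\end{proof}

We turn to the constructions. The symbol $\sqcup$ denotes the topological sum. For a locally compact space $X$, let $X^+=X\cup\{\infty\}$ be its one-point compactification, and view $\C_0(X)$ as a subspace of $\C(X^+)$. The Mazurkiewicz-Sierpi\'nski theorem has two consequences that we shall need.
\begin{itemize}
\item A countable compact space $M$ with $\abs{M^{(\xi)}}\leq p$ is homeomorphic to a clopen subset of $[1,\omega^\xi p]$.
\item If $K,M$ are countable compact spaces and $ht(M)<ht(K)$, then $K\sqcup M$ is homeomorphic to $K$.
\end{itemize}

The following decomposition is of the kind used in \cite{BP}. Let $K=[1,\omega^\eta q]$ for an arbitrary ordinal $\eta$, and let $0=\rho_0<\dots<\rho_n\leq\eta$. The map
\[\pi_i(x)=\min\{z\in K^{(\rho_i)}:z\geq x\}\]
is a continuous retraction of $K$ onto $K^{(\rho_i)}$, and $\pi_i\circ\pi_{i-1}=\pi_i$. Put
\[A=K^{(\rho_n)},\qquad X_i=K^{(\rho_{i-1})}\setminus K^{(\rho_i)},\qquad X=X_1\sqcup\dots\sqcup X_n.\]
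Note that $X_i^{(\lambda)}=\emptyset$ if $\rho_{i-1}+\lambda\geq\rho_i$. For $f\in\C(K)$, define $\Delta f$ on $X$ by $\Delta f=f-f\circ\pi_i$ on $X_i$.

\begin{lemma}\label{dec}
The map $f\mapsto(f|_A,\Delta f)$ is a bijection of $\C(K)$ onto $\C(A)\oplus\C_0(X)$, and $\norm{\Delta f}\leq2\norm{f}$. For each $x\in K$ there are a set $J\subseteq\{1,\ldots,n\}$ and points $x_i\in X_i$, $i\in J$, such that
\begin{equation}\label{tel}
f(x)=f(\pi_nx)+\sum_{i\in J}\Delta f(x_i).
\end{equation}
\end{lemma}

\begin{proof}
If $\pi$ is a continuous retraction of a compact space $H$ onto $F$, then $f\mapsto(f|_F,f-f\circ\pi)$ maps $\C(H)$ bijectively onto $\C(F)\oplus\C_0(H\setminus F)$. We apply this $n$ times. For \eqref{tel}, put $x_i=\pi_{i-1}x$ and $J=\{i:x_i\in X_i\}$, and telescope.
\end{proof}

In particular, the embedding $f\mapsto(f|_A,\frac12\Delta f)$ shows that
\begin{equation}\label{emb}
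d_{emb}(\C(K),\C(A\sqcup X^+))\leq2n+1.
\end{equation}
It is not onto, because it misses the constants on $X^+$. We repair this by taking sums and differences with a spare part of $K$, in the spirit of the isomorphism of distortion $3$ in \cite{G}.

\begin{lemma}\label{double}
Let $K,L,M$ be countable compact spaces with $ht(L)<ht(K)$. Let $X$ be a locally compact space such that $M\sqcup(X\sqcup X)^+$ is homeomorphic to a clopen subset of $L$. Suppose that $(S_1,S_2):\C(K)\to\C(M)\oplus\C_0(X)$ is a linear bijection with
\[\norm{S_1}\leq D,\qquad\norm{S_2}\leq D-1,\qquad\norm{f}\leq\max\{\norm{S_1f},\norm{S_2f}\}\ \text{ for all }f.\]
Then $d_{BM}(\C(K),\C(L))\leq D$.
\end{lemma}

\begin{proof}
Write $L=M\sqcup(X\sqcup X)^+\sqcup Z$. The spaces $X^+$ and $Z$ have smaller height than $K$, so $K$ is homeomorphic to $K\sqcup X^+\sqcup Z$. We identify $\C((X\sqcup X)^+)$ with the space of pairs of functions from $\C(X^+)$ which agree at $\infty$. Then
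\[T(f,h,z)=\big(S_1f,\ (h+S_2f,\ h-S_2f),\ z\big)\]
is a bijection of $\C(K\sqcup X^+\sqcup Z)$ onto $\C(L)$ with $\norm{T}\leq D$. Since $\max\abs{h\pm S_2f}=\abs{h}+\abs{S_2f}$ pointwise, we also have $\norm{T^{-1}}\leq1$.
\end{proof}

The last construction is a perturbation which beats $m+\sqrt{m^2-1}$.

\begin{prop}\label{pert}
Assertion {\rm(d)} of Theorem \ref{C} holds.
\end{prop}

\begin{proof}
Let $\theta=\omega^\alpha$. By assumption, $\xi=\theta k$ and $\eta=\xi(m-1)+\delta$ with $0<\delta\leq\theta\lfloor k/2\rfloor$. Put $\lambda=\theta\lceil k/2\rceil$, so that $\lambda+\delta\leq\xi$ and $\lambda<\xi\leq\lambda2$. Let
\[H=K^{(\xi(m-2))},\quad A=H^{(\xi)},\quad P=H^{(\lambda)}\setminus A,\quad Q=H\setminus H^{(\lambda)},\quad Y=P\sqcup Q.\]
Then $Y^{(\lambda)}=\emptyset$. Let $\sigma$ and $\tau$ be the retractions, defined as above, onto $H^{(\lambda)}$ and $A$. For $x\in Q$, the ordinal $\sigma x$ is a successor multiple of $\omega^{\xi(m-2)+\lambda}$, so $\sigma(Q)\subseteq P$.

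Consider the compact subsets
\[M=\{(x,\tau x):x\in Y\}\cup(\{\infty\}\times A),\qquad\tilde K=M\cup(\{\infty\}\times K)\]
of $Y^+\times K$. We have $M^{(\lambda)}\subseteq\{\infty\}\times A$, so $\abs{M^{(\xi)}}\leq q$. It follows that $\tilde K$ is homeomorphic to $K$. The elements of $\C(\tilde K)$ are the pairs $(f,f')$, where $f\in\C(K)$ and $f':Y\to\er$ satisfies $\varphi:=f'-f\circ\tau\in\C_0(Y)$. The space $\C(M)$ has the same description with $A$ in place of $K$.

For a small $\kappa>0$, define a function $G$ on $M=A\cup Y$ and a function $\psi$ on $H\setminus A$ by $G=f$ on $A$ and
\begin{align*}
G&=\tfrac14(f+3f'),&\psi&=f-(1-3\kappa)f\circ\tau-3\kappa f'&&\text{on }P,\\
G&=f'+\tfrac{\kappa}{1-3\kappa}(f-f\circ\sigma),&\psi&=f-(1-3\kappa)f'-3\kappa f'\circ\sigma&&\text{on }Q.
\end{align*}
With $u=f-f\circ\tau\in\C_0(P)$ and $v=f-f\circ\sigma\in\C_0(Q)$, this reads
\begin{align*}
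G-f\circ\tau&=\tfrac14(u+3\varphi),&\psi&=u-3\kappa\varphi&&\text{on }P,\\
G-f\circ\tau&=\tfrac{\kappa}{1-3\kappa}v+\varphi,&\psi-\psi\circ\sigma&=v-(1-3\kappa)\varphi&&\text{on }Q.
\end{align*}
Both $2\times2$ systems are invertible. Let $X_i$ and $\Delta f|_{X_i}$, $i\leq m-2$, correspond to $\rho_i=\xi i$. Put
\[X=X_1\sqcup\dots\sqcup X_{m-2}\sqcup(H\setminus A),\qquad c=D\,\frac{1-3\kappa}{1-\kappa},\]
where $D$ will be chosen close to $D_0=m+\sqrt{m^2-1}$. Define
\[S_1(f,f')=cG,\qquad S_2(f,f')=\tfrac{D-1}{2}\big(\Delta f|_{X_1},\ldots,\Delta f|_{X_{m-2}},\psi\big).\]
By Lemma \ref{dec} and the two systems above, $(S_1,S_2)$ is a bijection of $\C(\tilde K)$ onto $\C(M)\oplus\C_0(X)$. Moreover, $\norm{S_1}\leq c(1+\frac{2\kappa}{1-3\kappa})=D$ and $\norm{S_2}\leq D-1$.

Suppose that $S_1(f,f')$ and $S_2(f,f')$ have norm at most one. Direct substitution gives
\begin{align*}
(1+\kappa)f&=\psi+(1-3\kappa)\,G\circ\tau+4\kappa G&&\text{on }P,\\
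(1+\kappa)f&=\psi+(1-3\kappa)\,G+4\kappa\,G\circ\sigma&&\text{on }Q.
\end{align*}
So $\abs{f}\leq\frac1c+\frac{2}{(D-1)(1+\kappa)}$ on $H$, and \eqref{tel} yields
\[\norm{f}\leq\Phi(D,\kappa):=\frac{1-\kappa}{D(1-3\kappa)}+\frac{2}{D-1}\Big(m-2+\frac{1}{1+\kappa}\Big).\]
We have $\Phi(D_0,0)=1$ and $\partial_\kappa\Phi(D_0,0)=\frac{2}{D_0}-\frac{2}{D_0-1}<0$. Hence we can fix first $\kappa>0$ and then $D<D_0$ so that $\Phi(D,\kappa)\leq1$, $c\geq2$ and $\frac{\kappa}{1-3\kappa}\leq\frac14$. Then $\norm{f}\leq1$. By the definition of $G$, also $\abs{f'}\leq\frac13(\frac4c+1)\leq1$ on $P$ and $\abs{f'}\leq\frac1c+\frac12\leq1$ on $Q$.

Finally, $X^{(\xi)}=\emptyset$, so the derivative of order $\xi$ of $M\sqcup(X\sqcup X)^+$ has at most $q+1\leq p$ points. Lemma \ref{double} gives $d\leq D<D_0$.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\ep>0$. The set $L^{(\xi)}$ is finite and $K^{(\xi n+1)}\neq\emptyset$. So Lemma \ref{fin} gives a $\xi n$-bump $f_0$ with $\norm{Tf_0(y)}<\ep$ on $L^{(\xi)}$. Proposition \ref{main}, with $F=L$ and $\rho=0$, yields $f$ with $\norm{f}=2n+1$ and $\norm{Tf}\leq\norm{T}+2n\ep$. Letting $\ep\to0$ proves the lower bound.

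For the converse, take $K=[1,\omega^\eta]$, $\rho_i=\xi i$ for $i\leq n$, and $L=A\sqcup X^+\sqcup[1,\omega^\xi]$. Then $ht(L)=\xi+1$, and \eqref{emb} gives the matching upper bound.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B} and \ref{C}]
If $m=1$, and $\eta<\xi$ or $q\leq p$, then $K$ is clopen in $L$ and $d_{emb}=1$, as claimed. We exclude this case below.

\emph{Lower bounds.} The bound $2m-1$ follows from Theorem \ref{A}. If $\eta=\xi m$, $q=p$ and $\beta=0$, we use Proposition \ref{equal}. If $\eta=\xi m$ and $q>p$, we choose $q$ disjointly supported $\xi m$-bumps. Some linear combination $f_0$ of them has largest coefficient in modulus equal to $+1$ and satisfies $Tf_0=0$ on the $p$ points of $L^{(\xi)}$. Proposition \ref{main} with $n=m$ then gives the bound $2m+1$. The additional lower bound in Theorem \ref{C}(c) is Proposition \ref{onto}. Note here that $\xi m\geq\omega^\alpha km\geq\omega^\alpha(N+1)$.

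\emph{Upper bounds outside the case $\eta=\xi m$, $q=p$, $\beta=0$.} We choose $n$ and $\rho_i$ as follows.
\begin{itemize}
\item If $\eta<\xi m$ or $q<p$, let $n=m-1$ and $\rho_i=\xi i$. Then $\abs{A^{(\xi)}}\leq p-1$ and $X^{(\xi)}=\emptyset$.
\item If $\eta=\xi m$ and $q>p$, let $n=m$ and $\rho_i=\xi i$. Then $A$ is finite and $X^{(\xi)}=\emptyset$.
\item If $\eta=\xi m$, $q=p$ and $\beta>0$, let $n=m-1$ and $\rho_i=\omega^\alpha ki$. Since $\xi m=\omega^\alpha km+\beta=\rho_n+\xi$, we have $\abs{A^{(\xi)}}=p$. Also $X^{(\omega^\alpha k)}=\emptyset$, where $\omega^\alpha k<\xi$.
\end{itemize}
In each case, the derivatives of order $\xi$ of $A\sqcup X^+$ and of $A\sqcup(X\sqcup X)^+$ have at most $p$ points. So both spaces are homeomorphic to clopen subsets of $L$, and \eqref{emb} gives $d_{emb}(\C(K),\C(L))\leq2n+1$.

For $m\geq2$, let $D=n+1+\sqrt{(n+1)^2-1}$, so that $\frac1D+\frac{2n}{D-1}=1$. By \eqref{tel}, the operators $S_1f=Df|_A$ and $S_2f=\frac{D-1}{2}\Delta f$ satisfy the hypotheses of Lemma \ref{double} with $M=A$. Hence $d\leq D<2n+2$, which gives the upper bounds in Theorem \ref{C}(b) and (c). Part (d) is Proposition \ref{pert}.

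\emph{The upper bound in the case $\eta=\xi m$, $q=p$, $\beta=0$.} We use weights as in \cite{CG} and \cite{CHRS}. Splitting $K$ and $L$ into $p$ equal clopen parts, we may assume that $p=q=1$. Take $n=m$ and $\rho_i=\xi i$, so that $A$ is a singleton $\{x_0\}$. Then $X^{(\xi)}=\emptyset$, while $X^+$ contains the copy $X_m\cup\{\infty\}$ of $K^{(\xi(m-1))}$. Thus $(X^+)^{(\xi)}=\{\infty\}$, and $X^+$ is homeomorphic to $L$.

Let $D=m+\sqrt{(m-1)(m+3)}$, $c_i=\frac{D-1}{2}$ for $i<m$, and $c_m=\frac{D+1}{2}$. Then $\sum_i1/c_i=1$. Define
\[Tf(\infty)=f(x_0),\qquad Tf=f(x_0)+c_i\Delta f\ \text{ on }X_i.\]
By Lemma \ref{dec}, $T$ is a bijection of $\C(K)$ onto $\C(X^+)$. Since $\Delta f=f-f(x_0)$ on $X_m$, we have $\norm{T}\leq D$. Finally, \eqref{tel} becomes
\[f(x)=Tf(\infty)+\sum_{i\in J}\frac{Tf(x_i)-Tf(\infty)}{c_i},\]
which is a convex combination of values of $Tf$. So $\norm{T^{-1}}\leq1$, and both theorems are proved.
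\end{proof}

\end{document}
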